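# Regularity of integral closures of monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, the largest possible regularity of the integral closure of a monomial ideal of regularity $r$. It has order $4^r/\sqrt r$, whatever the number of variables. For the edge ideal $I$ of a graph $G$ with arbitrary edge weights, we prove that $\operatorname{reg}\overline{I^t}\le 2wt+\operatorname{reg}I(G)-2$ for all $t$, where $w$ is the largest weight. For tableau ideals this gives $\operatorname{reg}\overline{I^t}=2wt$.

## 1. Introduction

Let $I$ be a nonzero proper monomial ideal of $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is any field. Its integral closure $\overline I$ is spanned by the monomials whose exponents lie in the Newton polyhedron of $I$.

Küronya and Pintye [KP] conjectured, for ideal sheaves on projective space, that integral closure never increases the Castelnuovo–Mumford regularity. The inequality $\operatorname{reg}\overline I\le\operatorname{reg}I$ holds for several classes of monomial ideals [CGZ, J, MQ], including edge ideals of weighted oriented graphs [MVZ]. Misra [Mi] recently found monomial counterexamples, in which the regularity goes up by one.

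This leaves the question of how far $\operatorname{reg}I$ controls $\operatorname{reg}\overline I$. If $I$ is generated in degrees at most $d$, then $\operatorname{reg}\overline I\le d+\dim S/I$ by a theorem of Hoa [Hoa]. As far as we know, no bound independent of $n$ was available, and a linear bound had not been ruled out. Our first theorem answers the question up to a constant.

**Theorem 1.1.** *Let $r\ge d\ge1$.*

1. *If $I$ is a monomial ideal generated in degrees at most $d$ and $\operatorname{reg}I\le r$, then*
$$\operatorname{reg}\overline I\le\binom{2d-2}{d-1}(r-d+3).$$
2. *If $d\ge4$, there is a monomial ideal $I$, generated in degrees at most $d$, with $\operatorname{reg}I=r$ and*
$$\operatorname{reg}\overline I\ge\left(\binom{2d-5}{d-2}-1\right)(r-d+1)+2d-4.$$

The ratio of the two bounds is less than $36$. Taking $d=r$ gives the following.

**Corollary 1.2.** *The maximum of $\operatorname{reg}\overline I$ over all monomial ideals of regularity $r$, in any number of variables, is $\Theta(4^r/\sqrt r)$.*

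For instance, some monomial ideal of regularity $10$ has an integral closure of regularity at least $6450$.

Edge-weighted graphs behave much better. Let $G$ be a simple graph with at least one edge, with positive integer weights $w_e$ on its edges. Its weighted edge ideal, defined by Paulsen and Sather-Wagstaff [PS], is
$$I(G_{\mathbf w})=\big((x_ux_v)^{w_{uv}}\mid uv\in E(G)\big).$$
When $G$ is a Ferrers graph, the weights form a filling $Y$ of a Young diagram, and $I(G_{\mathbf w})$ is the tableau ideal $I(Y)$. Hoang and Vu [HV] found recursions for its depth and regularity.

For the unweighted edge ideal $I(G)$, Banerjee, Beyarslan and Hà [BBH] conjectured that $\operatorname{reg}I(G)^t\le2t+\operatorname{reg}I(G)-2$. This now follows from an exact formula of Dupont García and Martínez-Bernal [DM]. They, and Chen and Hu [CH], also proved that $I(G)^t$ and $\overline{I(G)^t}$ have equal regularity.

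We prove the bound for integral closures with arbitrary weights. Put $\rho(G)=\operatorname{reg}S/I(G)$. Let $G-N[e]$ be obtained from $G$ by deleting the ends of $e$ and all their neighbours.

**Theorem 1.3.** *Let $I=I(G_{\mathbf w})$, and let $e$ be an edge of largest weight $w$. For all $t\ge1$,*
$$2wt+\rho(G-N[e])\ \le\ \operatorname{reg}\overline{I^t}\ \le\ 2wt+\operatorname{reg}I(G)-2.$$

The bounds agree whenever $e$ lies in an induced matching with $\rho(G)$ edges.

**Corollary 1.4.** *If the complement of $G$ is chordal, then $\operatorname{reg}\overline{I(G_{\mathbf w})^t}=2wt$ for all weights and all $t\ge1$. In particular, $\operatorname{reg}\overline{I(Y)^t}=2wt$ for every filling $Y$ with largest entry $w$.*

**Corollary 1.5.** *Let $I=I(G_{\mathbf w})$. If all weights are at least $2$, or if the complement of $G$ is chordal, then $\operatorname{reg}\overline{I^t}\le\operatorname{reg}I^t$ for all $t\ge1$.*

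The closure is essential in Theorem 1.3. For ordinary powers, even the bound $\operatorname{reg}I^t\le\operatorname{reg}I+2w(t-1)$ fails for some $2\times3$ fillings (Example 4.2).

Both theorems are proved through degree complexes. Theorem 1.1(1) has two steps.

1. A degree complex of $\overline I$ with nonzero homology comes from an exponent supported on fewer than $d$ variables (Lemma 2.2).
2. We sort its faces by the ideal they induce in those variables, and bound the homology of each class using the resolution of $I$ (Lemma 3.1).

The upper bound of Theorem 1.3 has three steps, all in Lemma 4.1.

1. We filter the degree complex by optimal fractional matchings, and describe each layer by alternating walks.
2. We remove walks until the weights no longer matter. Each removal is paid for by edges of weight less than $w$.
3. A parity argument saves the last unit in the bound.

Section 2 collects the homological tools. Section 3 proves Theorem 1.1, and Section 4 treats edge-weighted graphs.

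## 2. Preliminaries

### 2.1. Degree complexes

Call a family $\mathcal S$ of subsets of a finite set *convex* if it is the difference of two simplicial complexes. Let $C(\mathcal S)$ be the relative augmented chain complex over $\Bbbk$, with $F\in\mathcal S$ placed in degree $|F|$. Write $H_i(\mathcal S)$ for its homology. Thus, for a simplicial complex,
$$H_i(\Delta)=\widetilde H_{i-1}(\Delta;\Bbbk).$$
If $\Delta$ is filtered by subcomplexes and $H_i(\Delta)\ne0$, then $H_i$ is nonzero for one of the successive differences. We call these differences *layers*.

For a monomial ideal $J$ and $a\in\mathbb N^n$, the *degree complex* $\Delta_a(J)$ is the Stanley–Reisner complex of the associated radical $\sqrt{J:x^a}$. Put $J_W=J\cap\Bbbk[x_v\mid v\in W]$. If $\operatorname{supp}a\subseteq W$, the induced subcomplex $\Delta_a(J)[W]$ equals $\Delta_a(J_W)$. The multigraded Betti numbers of $J_W$ are those of $J$ in degrees supported on $W$, so this restriction does not increase regularity.

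**Lemma 2.1.** *For a proper monomial ideal $J$,*
$$\operatorname{reg}S/J=\max\{|a|+i\mid W\subseteq[n],\ a\in\mathbb N^W,\ H_i(\Delta_a(J_W))\ne0\}.$$

*Proof.* By [MNPTV, Lemmas 2.12 and 2.19], $\operatorname{reg}S/J$ is the largest $|a|+i$ such that $H_i(\operatorname{lk}F)\ne0$ for a face $F$ of $\Delta_a(J)$ disjoint from $\operatorname{supp}a$. Applying this to $J_W$ gives "$\ge$".

For "$\le$", use the exact sequence $H_{i+1}(K)\to H_i(\operatorname{lk}_Kv)\to H_i(K\setminus v)$. By induction on $|F|$, if $H_i(\operatorname{lk}_\Delta F)\ne0$, then $H_j(\Delta[W])\ne0$ for some $j\ge i$ and some $W\supseteq[n]\setminus F$. ∎

For a graph, Hochster's formula says that $\rho(G)$ is the largest $i$ with $H_i(\operatorname{Ind}G[W])\ne0$ for some $W$. Here $\operatorname{Ind}$ denotes the independence complex. So $\rho$ is monotone under induced subgraphs and additive on disjoint unions.

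### 2.2. Integral closures

Let $g_1,\dots,g_q$ be the exponents of the generators of $I$. The description of integral closure by the Newton polyhedron [HS, §1.4] gives
$$F\notin\Delta_a(\overline{I^t})\iff\sum_l\lambda_lg_l\le a\text{ outside }F\text{ for some }\lambda_l\ge0\text{ with }\sum_l\lambda_l=t.\tag{2.1}$$
It also gives $(\overline{I^t})_W=\overline{(I_W)^t}$.

The next estimate is essentially due to Hoa [Hoa]. We include a proof.

**Lemma 2.2.** *If $I$ is generated in degrees at most $d$ and $|a|\ge d$, then $\Delta_a(\overline I)$ is acyclic.*

*Proof.* For small $\varepsilon>0$, put
$$P=\{p\in\mathbb R^n_{\ge0}\mid p\cdot g_l\ge1\text{ for all }l,\ \ p\cdot a\le1-\varepsilon\}.$$
By (2.1) and separation, $F$ is a face exactly when some $p\in P$ vanishes on $F$. If $P$ is empty, the complex is void. Otherwise, by the nerve theorem, it is homotopy equivalent to $P_0=\{p\in P\mid\min_vp_v=0\}$.

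Let $o=(1/d,\dots,1/d)$, so that $o\cdot g_l\le1\le o\cdot a$. Each $p\in P$ has a coordinate less than $1/d$. Move $p$ directly away from $o$ until a coordinate vanishes. During this motion $p\cdot g_l$ does not decrease and $p\cdot a$ does not increase. This retracts the convex set $P$ onto $P_0$, so $P_0$ is contractible. ∎

### 2.3. Squarefree modules

Following Yanagawa [Y], we identify squarefree modules over $\Bbbk[x_v\mid v\in B]$ with functors from the poset $2^B$ to finite-dimensional vector spaces.

A convex family $\mathcal S$ gives a functor $\Bbbk_{\mathcal S}$, equal to $\Bbbk$ on $\mathcal S$ and zero elsewhere, with identity maps inside $\mathcal S$. For a simplicial complex this is the Stanley–Reisner ring. The free module generated in degree $\tau\subseteq B$ is $P_\tau=\Bbbk_{\{F\mid F\supseteq\tau\}}$. We write $\otimes$ for the pointwise tensor product over $\Bbbk$, which is exact.

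Part (1) below is a form of the inequality of Kalai and Meshulam [KM] and Herzog [He].

**Lemma 2.3.**

1. $\operatorname{reg}(M\otimes N)\le\operatorname{reg}M+\operatorname{reg}N$.
2. *If $0\to C_l\to\dots\to C_0\to M\to0$ is exact, then $\operatorname{reg}M\le\max_j(\operatorname{reg}C_j-j)$.*
3. *If $H_i(\mathcal S)\ne0$, then $i\le\operatorname{reg}\Bbbk_{\mathcal S}$.*

*Proof.* For (1), tensor the minimal resolutions and use $P_\tau\otimes P_{\tau'}=P_{\tau\cup\tau'}$. Part (2) is standard.

For (3), send $M$ to the cochain complex $\bigoplus_FM(F)$, graded by $|F|$, with the usual signs. This functor is exact and sends $\Bbbk_{\mathcal S}$ to the dual of $C(\mathcal S)$. It sends $P_B$ to $\Bbbk$ in degree $|B|$, and every other $P_\tau$ to an acyclic complex. Hence $H_i(\mathcal S)\ne0$ forces $P_B$ to occur in position $|B|-i$ of the minimal resolution of $\Bbbk_{\mathcal S}$. ∎

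We need the following consequence; compare the treatment of Leray families in [AKMM].

**Lemma 2.4.** *Let $(X_y)_{y\in Y}$ be a finite family of sets of vertices of a graph $G$. Let $D$ be the complex of all $F\subseteq Y$ for which $\varphi(F)=\bigcup_{y\in F}X_y$ is independent. If $H_i(D)\ne0$, then $i\le\rho(G)$.*

*Proof.* Composition with $\varphi$ is exact and sends $\Bbbk_{\operatorname{Ind}G}$ to $\Bbbk_D$. It sends $P_{\{v\}}$ to the ideal generated by the variables indexed by those $y$ with $v\in X_y$. This ideal has regularity at most $1$, so $\operatorname{reg}(P_\tau\circ\varphi)\le|\tau|$ by Lemma 2.3(1). Now compose the minimal resolution of $\Bbbk_{\operatorname{Ind}G}$ with $\varphi$, and apply Lemma 2.3(2) and (3). ∎

## 3. Integral closures of arbitrary monomial ideals

We begin with the upper bound. The following notation is used in its proof.

1. $I$ is generated in degrees at most $d$, and $\operatorname{reg}I\le r$, where $r\ge d$.
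2. $[n]=A\sqcup B$ is a partition of the variables.
3. For $F\subseteq B$, the ideal $U_F\subseteq\Bbbk[x_v\mid v\in A]$ is obtained from $I$ by setting the variables in $F$ equal to $1$ and those in $B\setminus F$ equal to $0$.

The ideal $U_F$ grows with $F$, so each family $\mathcal S_U=\{F\subseteq B\mid U_F=U\}$ is convex.

**Lemma 3.1.** *If $\mathcal S_U$ is nonempty, then*
$$\operatorname{reg}\Bbbk_{\mathcal S_U}\le\sum_{g\in\mathbb N^A,\ |g|<d}(r-|g|).$$

*Proof.* List the exponents in the sum as $g_1,\dots,g_q$, in order of nondecreasing degree. Let $M_l$ be the module of the convex family
$$\{F\subseteq B\mid x^{g_p}\in U_F\iff x^{g_p}\in U\text{ for all }p\le l\}.$$
Then $M_0=P_\emptyset$. Each $U_F$ is generated by $U_\emptyset$ and monomials of degree less than $d$, so $M_q=\Bbbk_{\mathcal S_U}$. Writing $g=g_l$, it suffices to show that
$$\operatorname{reg}M_l\le\operatorname{reg}M_{l-1}+r-|g|.\tag{3.1}$$
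If a proper divisor of $x^g$ lies in $U$, then $M_l=M_{l-1}$. Assume that none does.

Let $N_g$ be the module of $\{F\mid x^g\in U_F\}$, and let $\mathbb F$ be the minimal multigraded resolution of $I$. Fix a large integer $T$. As $F$ varies, the strands of $\mathbb F$ in degrees $(g,T\mathbf 1_F)$ form a free resolution of $N_g$. A summand $S(-(h,b))$ of $\mathbb F$ contributes $P_{\operatorname{supp}b}$ if $h\le g$, and contributes nothing otherwise.

Tensor this resolution with $M_{l-1}$. We claim that all summands with $h\ne g$ vanish. Suppose that $M_{l-1}\otimes P_{\operatorname{supp}b}$ is nonzero at $F$. Every multidegree occurring in $\mathbb F$ is the exponent of a monomial of $I$, so $x^h\in U_F$. Since $h$ precedes $g$ in the list, $x^h\in U$. This contradicts our assumption.

The remaining summands in position $j$ satisfy $|\operatorname{supp}b|\le r+j-|g|$. By Lemma 2.3,
$$\operatorname{reg}(M_{l-1}\otimes N_g)\le\operatorname{reg}M_{l-1}+r-|g|.$$
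Finally, $M_l$ is either the submodule $M_{l-1}\otimes N_g$ of $M_{l-1}$ or the quotient by it. Both cases give (3.1). ∎

We turn to the examples. Let $k\ge2$ and $s\ge1$, and put $\mathbf 1=(1,\dots,1)\in\mathbb N^k$. Set
$$\Lambda=\{g\in\mathbb N^k\mid|g|=k,\ g\ne\mathbf 1\},\qquad N=|\Lambda|=\binom{2k-1}{k}-1.$$
Take variables $x_1,\dots,x_k$, and variables $y_{gj},z_{gj}$ for $g\in\Lambda$ and $1\le j\le s$. With $\mathfrak n=(x_1,\dots,x_k)$, define
$$Q_g=(y_{g1}z_{g1},\dots,y_{gs}z_{gs}),\qquad I_{k,s}=\mathfrak n^{k+1}+\sum_{g\in\Lambda}x^gQ_g.$$

**Lemma 3.2.** *We have $\operatorname{reg}I_{k,s}=k+s+1$ and $\operatorname{reg}\overline{I_{k,s}}\ge Ns+2k$.*

*Proof.* Write $I=I_{k,s}$.

**Step 1.** The regularity of $I$. Setting $Q_{\mathbf 1}=0$, we have
$$\mathfrak n^k/I\cong\bigoplus_{|g|=k}\big(S/(\mathfrak n+Q_g)\big)(-k).$$
This module has regularity $k+s$, while $\operatorname{reg}S/\mathfrak n^k=k-1$. Hence $\operatorname{reg}S/I=k+s$.

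**Step 2.** A degree complex of $\overline I$. Let $\Delta$ be the degree complex at $x_1\cdots x_k$. No $x_v$ is a vertex of $\Delta$. For a set $F$ of the other variables, let $T(F)$ consist of those $g$ for which $F$ contains some pair $\{y_{gj},z_{gj}\}$.

Comparing degrees in the $x$-variables shows that generators of $\mathfrak n^{k+1}$ cannot occur in a combination as in (2.1). It also shows that the inequality there must be an equality in these variables. Therefore
$$\Delta=\{F\mid T(F)\in K\},\qquad K=\{T\subseteq\Lambda\mid\mathbf 1\notin\operatorname{conv}T\}.$$

The complex $K$ is the nerve of the open hemispheres $\{\xi\mid\xi\cdot(g-\mathbf 1)>0\}$ of the unit sphere in $\mathbf 1^\perp$. Those with $g=k\mathbf e_v$ already cover the sphere, and all nonempty intersections are contractible. Thus $K\simeq S^{k-2}$, and $H_{k-1}(K)\ne0$.

**Step 3.** The homology of $\Delta$. Let $B_g$ be the set of the $2s$ variables of $Q_g$. Let $\Sigma_g\cong S^{s-1}$ be the Stanley–Reisner complex of $Q_g$ on $B_g$. Choose a cycle $\gamma_g$ generating $H_s(\Sigma_g)$, and a chain $\beta_g\in C(2^{B_g})$ with $\partial\beta_g=\gamma_g$. Then $\beta_g$ generates the homology of $2^{B_g}\setminus\Sigma_g$.

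The joins
$$\prod_{g\in T}\beta_g\prod_{g\notin T}\gamma_g\qquad(T\in K)$$
span a subcomplex of $C(\Delta)$ isomorphic to $C(K)$ shifted by $Ns$. Filter this subcomplex by $|T|$, and filter $C(\Delta)$ by $|T(F)|$. By the Künneth formula, the inclusion is a quasi-isomorphism on every layer, and hence a quasi-isomorphism.

Thus $H_{Ns+k-1}(\Delta)\ne0$. Lemma 2.1 gives $\operatorname{reg}S/\overline I\ge Ns+2k-1$. ∎

**Proof of Theorem 1.1.** Part (2) is Lemma 3.2 with $k=d-2$ and $s=r-d+1$.

For (1), note that the hypotheses pass to $I_W$. By Lemma 2.1, it is enough to bound $|a|+i+1$ when $H_i(\Delta_a(\overline I))\ne0$. Take $A=\operatorname{supp}a$. Lemma 2.2 gives $|A|\le|a|\le d-1$.

Order the finitely many ideals $U_F$ by a linear extension of inclusion. Filter $\Delta_a(\overline I)$ by assigning $U_{F\cap B}$ to the face $F$. By (2.1), the layer belonging to $U$ is
$$\{F'\cup F''\mid F'\in\Delta_a(\overline U),\ F''\in\mathcal S_U\}.$$
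By the Künneth formula and Lemma 2.3(3), $i\le|A|+\operatorname{reg}\Bbbk_{\mathcal S_U}$ for some $U$.

The sum in Lemma 3.1 is largest when $|A|=d-1$. It then has $C=\binom{2d-2}{d-1}$ terms, and the mean of $|g|$ is $(d-1)^2/d$. Hence
$$|a|+i+1\le2d-1+C\Big(r-d+2-\frac1d\Big)\le C(r-d+3),$$
because $C\ge2d-2$ and $C\ge d$. ∎

## 4. Integral closures of powers of weighted edge ideals

In this section $G=(V,E)$ is a graph. For $\mu\in\mathbb R^E$, put $|\mu|=\sum_e\mu_e$, and define $\deg\mu\in\mathbb R^V$ by $\deg_v\mu=\sum_{e\ni v}\mu_e$.

Given $a\in\mathbb N^V$ and real numbers $c_e\ge1$, define
$$f(F)=\sup\{c\cdot m\mid m\in\mathbb R^E_{\ge0},\ \deg_vm\le a_v\text{ for all }v\notin F\}\qquad(F\subseteq V).$$
This function is nondecreasing, and it is finite exactly on the independent sets.

Suppose that the weights of $G$ are at most $w$, and take $c_e=w/w_e$. Substituting $m_e=\lambda_ew_e$ in (2.1) gives
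$$\Delta_a\big(\overline{I(G_{\mathbf w})^t}\big)=\{F\mid f(F)<wt\}.\tag{4.1}$$

The following lemma contains the main argument. Its walks are weighted versions of Banerjee's even-connections [Ban]. Fractional matchings are also used in [CH, DM], where $c=\mathbf 1$.

**Lemma 4.1.** *Let $s$ be a positive integer, let $\Delta=\{F\mid f(F)<s\}$, and let $\rho=\max\{1,\rho(G)\}$. If $H_i(\Delta)\ne0$, then*
$$|a|+i\le2s+\rho-2.$$

*Proof.* A small increase of $c$ does not change $\Delta$. So we may assume that the $c_e$ are linearly independent over $\mathbb Q$ and that $\eta_e=c_e-1>0$. A rational vector $\mu$ is then determined by $c\cdot\mu$. For $L\subseteq E$, write $\eta(L)=\sum_{e\in L}\eta_e$.

**Step 1.** Passing to one fractional matching. Filter $\Delta$ by the values of $f$, and choose a layer with $H_i\ne0$. The linear programs of all its faces have the same unique optimal vertex $m$.

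Put $O=\{v\mid\deg_vm>a_v\}$. Each face of the layer contains $O$, and $m$ is feasible for $O$. Hence $f(O)=c\cdot m$, and the layer is $\{O\cup F\mid F\in\Gamma\}$, where
$$\Gamma=\{F\subseteq V\setminus O\mid f(O\cup F)=f(O)\}.$$
Thus $H_j(\Gamma)\ne0$ for $j=i-|O|$. Optimality of $m$ gives the following principle.

(†) *Let $F\in\Gamma$. If $\mu\in\mathbb R^E$ is negative only on $\operatorname{supp}m$, and $\deg\mu\le0$ outside $O\cup F$, then $c\cdot\mu\le0$.*

We recall the classical structure of such a vertex $m$ [Bal]. Consider a component of the graph formed by the edges with $m_e\notin\mathbb Z$. The equations $\deg_vm=a_v$ at its tight vertices determine $m$ on it, so it has no more edges than tight vertices. Each tight vertex meets at least two of its edges. The component is therefore a cycle. It is odd because the equations have a unique solution, and $m_e\in\frac12+\mathbb Z$ on it.

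Call these cycles *fractional*, and let $M$ be the set of the remaining edges of $\operatorname{supp}m$. Then $m_e\ge1$ on $M$, and every $\deg_vm$ is an integer.

If $\deg_vm<a_v$ for some $v$, then dropping the constraint at $v$ leaves $m$ optimal. This would make $\Gamma$ a cone over $v$, which is impossible. Hence $2|m|\ge|a|+|O|$.

Put $\sigma=2s-2|m|\in\mathbb Z$. Since $c\cdot m<s$, we have
$$2\,\eta\cdot m<\sigma.\tag{4.2}$$
It now suffices to prove that
$$j\le\rho+\sigma-2.\tag{4.3}$$

**Step 2.** Describing $\Gamma$ by walks. For $L\subseteq\operatorname{supp}m$, an *$L$-walk* is a walk in $G$ whose second, fourth, … edges lie in $L$. These edges are *negative*, and the others are *positive*. The *vector* $\mu$ of the walk is the signed sum of its edges, and its *value* is $c\cdot\mu$.

An $L$-walk $Q$ of odd length from $z$ to $z'$ can be reversed, and its vector has degree $\mathbf e_z+\mathbf e_{z'}$. Let $\eta^-(Q)$ be the sum of $\eta_e$ over its negative edges, counted with multiplicity. Then
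$$\text{the value of }Q\text{ exceeds }1-\eta^-(Q).\tag{4.4}$$

Let $Z$ be the vertex set of $\Gamma$. We claim that *a set $F\subseteq Z$ lies in $\Gamma$ if and only if no odd $M$-walk of positive value has both ends in $F$.*

Necessity follows from (†). Conversely, let $F\notin\Gamma$. Then some rational $m'$, feasible for $O\cup F$, has $c\cdot m'>c\cdot m$. View a positive multiple of $m'-m$ with integer entries as a multigraph with positive and negative edges. At each vertex, pair positive with negative edges as far as possible.

This splits the multigraph into alternating walks. Their vectors are negative only on $\operatorname{supp}m$ and have degree at most $0$ outside $O\cup F$. One of these vectors, say $\mu$, has $c\cdot\mu>0$. By (†) for faces with at most one element, $\mu$ has positive degree at two distinct vertices $z,z'\in F$. So it is the vector of an odd $(\operatorname{supp}m)$-walk from $z$ to $z'$.

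Suppose that a negative edge of this walk lies on a fractional cycle $C$. Cut the walk at an end $v$ of that edge. This gives $\mu=\mu_1+\mu_2$, with
$$\deg\mu_1=\mathbf e_z+\epsilon\mathbf e_v,\qquad\deg\mu_2=\mathbf e_{z'}-\epsilon\mathbf e_v,\qquad\epsilon=\pm1.$$
Since $C$ is odd, some real vector $\gamma$ supported on $C$ has degree $\mathbf e_v$. Applying (†) to $\mu_1-\epsilon\gamma$ and to $\mu_2+\epsilon\gamma$ gives $c\cdot\mu\le0$, a contradiction. The walk is therefore an $M$-walk, and the claim follows.

For $L\subseteq M$ and $z,z'\in Z$, possibly equal, let $\operatorname{val}_L(z,z')$ be the largest value of an odd $L$-walk from $z$ to $z'$. It is $-\infty$ if there is no such walk.

The maximum exists. Indeed, if a negative edge is traversed twice in the same direction, we can cut out the closed part in between, whose value is at most $0$ by (†). Walks without such a repetition are called *reduced*, and there are finitely many of them.

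Distinct unordered pairs never have the same finite value, because a value determines the vector, whose degree determines the pair.

For $Y\subseteq Z$ and $-\infty\le\theta\le0$, put
$$D(Y,L,\theta)=\{F\subseteq Y\mid\operatorname{val}_L(z,z')\le\theta\text{ for all }z,z'\in F\}.$$
The claim says that $\Gamma=D(Z,M,0)$.

**Step 3.** Removing one walk. Suppose that $H_q(D(Y,L,\theta))\ne0$ but $H_q(D(Y,L,-\infty))=0$. Filter $D(Y,L,\theta)$ by the maximum of $\operatorname{val}_L$ on a face. Some layer with a finite maximum $\theta'\le\theta$ has $H_q\ne0$.

This value belongs to a unique pair $z,z'$. Choose a reduced walk $Q$ from $z$ to $z'$ with value $\theta'$. Let $Q^-$ be its set of negative edges, and put $\kappa(Q)=|\{z,z'\}|\in\{1,2\}$. The layer consists of the sets $\{z,z'\}\cup F$ with $F\in D(Y',L,\theta')$, where
$$Y'=\{y\in Y\setminus\{z,z'\}\mid\operatorname{val}_L(y,z)\le\theta'\text{ and }\operatorname{val}_L(y,z')\le\theta'\}.\tag{4.5}$$

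Let $R$ be an odd $L$-walk of value greater than $\theta'$ with both ends in $Y'$. Suppose that it shares a negative edge with $Q$. Orient $R$ so that both walks traverse that edge in the same direction, and exchange their tails. This gives two odd $L$-walks between $\{z,z'\}$ and $Y'$ whose total value exceeds $2\theta'$, contrary to (4.5).

Hence $D(Y',L,\theta')=D(Y',L\setminus Q^-,\theta')$, and
$$H_{q-\kappa(Q)}\big(D(Y',L\setminus Q^-,\theta')\big)\ne0.$$

We next show that
$$\eta(Q^-)\ge\kappa(Q)/2.\tag{4.6}$$
Since $\theta'\le0$, (4.4) gives $\eta^-(Q)\ge1$. A reduced walk uses each negative edge at most twice, which settles the case $\kappa(Q)=1$.

Let $z\ne z'$. It suffices to show that no negative edge is repeated. Suppose that one is traversed as $uv$ and later as $vu$. Write $Q=Q_1Q_2Q_3$, where $Q_1$ ends with $uv$ and $Q_3$ starts with $vu$. Then $Q_1Q_2Q_1^{-1}$ and $Q_3^{-1}Q_2Q_3$ are closed odd $L$-walks at $z$ and at $z'$, and their values add up to $2\theta'$.

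On the other hand, $\operatorname{val}_L(z,z)$ and $\operatorname{val}_L(z',z')$ are at most $\theta'$, because the layer is nonempty. They differ from $\theta'$, because they belong to other pairs. This contradiction proves (4.6).

**Step 4.** Iteration. Starting from $\Gamma$, repeat Step 3 as long as it applies. The process stops because $Y$ shrinks. We obtain walks $Q_1,\dots,Q_l$ with pairwise disjoint sets $Q_h^-\subseteq M$, and a set $Y\subseteq Z$, such that
$$H_{j-\kappa}(D(Y,L,-\infty))\ne0,\qquad\kappa=\sum_h\kappa(Q_h),\quad L=M\setminus\bigcup_hQ_h^-.$$
Discard the elements of $Y$ that are not vertices of this complex.

For $y\in Y$, let $X_y$ be the set of endpoints of $L$-walks of even length starting at $y$. In particular $y\in X_y$. An odd $L$-walk joins $y$ to $y'$ exactly when an edge joins $X_y$ to $X_{y'}$. Thus $F\in D(Y,L,-\infty)$ if and only if $\bigcup_{y\in F}X_y$ is independent. With $X=\bigcup_{y\in Y}X_y$, Lemma 2.4 gives
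$$j\le\kappa+\rho(G[X]).\tag{4.7}$$

By (4.6) and (4.2), $\kappa\le2\eta(M)\le2\,\eta\cdot m<\sigma$. If $\kappa\le\sigma-2$, then (4.3) follows.

**Step 5.** The case $\kappa=\sigma-1$. We will find an edge $uv$ such that neither $u$ nor $v$ has a neighbour in $X$. Then $G[X\cup\{u,v\}]$ is the disjoint union of $G[X]$ and an edge. Hence $\rho(G[X])\le\rho-1$, and (4.7) gives (4.3).

Since $\eta\cdot m-\kappa/2<1/2$, we have
$$\sum_h\Big(\eta(Q_h^-)-\frac{\kappa(Q_h)}2\Big)+\eta(L)+\frac12\sum_C\eta(C)<\frac12,\tag{4.8}$$
where $C$ runs over the fractional cycles. All terms on the left are nonnegative.

For $x\in X_y$, let $R_{yx}$ be a shortest even $L$-walk from $y$ to $x$. By minimality, it repeats no negative edge in the same direction. It repeats none in opposite directions either, since $X_y$ is independent. So $\eta^-(R_{yx})\le\eta(L)$.

If $m$ were integral and every $\kappa(Q_h)$ were $2$, then both $\sigma$ and $\kappa$ would be even. Hence one of the following cases occurs.

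**Case 1.** There is a fractional cycle $C$. Suppose that $v\in V(C)$ is adjacent to some $x\in X_y$. Follow $R_{yx}$, pass to $v$, go once around $C$, return to $x$, and follow $R_{yx}$ backwards. This is a closed odd $(\operatorname{supp}m)$-walk at $y$.

By (4.8), it has $\eta^-\le2\eta(L)+\eta(C)<1$. Its value is positive by (4.4), which contradicts (†) for the face $\{y\}$. So any edge of $C$ serves as $uv$.

**Case 2.** Some $Q=Q_h$ is a closed walk $v_0v_1\dots v_{2b+1}$ at a vertex $z$. We first find adjacent vertices $u,v$, each reached from $z$ by an even $Q^-$-walk with distinct negative edges.

If $Q$ repeats no negative edge, take $u=z$ and $v=v_1$. The latter is reached by following $Q$ backwards. Otherwise, let $v_{2p-1}v_{2p}$ be the first negative edge that repeats an earlier one, say $v_{2p'-1}v_{2p'}$. Since $Q$ is reduced, $v_{2p-1}=v_{2p'}$. Take $u=v_{2p-2}$ and $v=v_{2p'}$, which are reached by initial segments of $Q$.

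Suppose that $u$ or $v$ is adjacent to some $x\in X_y$. Joining the corresponding walk to the reverse of $R_{yx}$ gives an odd $(Q^-\cup L)$-walk from $z$ to $y$. By (4.8), it has $\eta^-\le\eta(Q^-)+\eta(L)<1$, so its value is positive. This contradicts (4.5) at the stage when $Q$ was removed. Thus $uv$ is the required edge. ∎

**Proof of Theorem 1.3.** Apply (4.1) and Lemma 4.1, with $s=wt$, to every induced subgraph of $G$. Lemma 2.1 then gives $\operatorname{reg}S/\overline{I^t}\le2wt+\rho(G)-2$. This is the upper bound.

For the lower bound we adapt the choice of exponent in [DM, Proposition 2.2]. Write $e=uv$ and $\rho'=\rho(G-N[e])$. Choose a set $W_0$ of vertices of $G-N[e]$ with $H_{\rho'}(\operatorname{Ind}G[W_0])\ne0$. Put $W=W_0\cup\{u,v\}$ and $a=(wt-1)(\mathbf e_u+\mathbf e_v)$.

On $G[W]$, every independent set $F$ has $f(F)=wt-1$. The degree complex is therefore $\operatorname{Ind}G[W]$, the suspension of $\operatorname{Ind}G[W_0]$. Lemma 2.1 gives $\operatorname{reg}S/\overline{I^t}\ge2wt-1+\rho'$. ∎

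**Proof of Corollary 1.4.** We have $\operatorname{reg}I(G)=2$ when the complement of $G$ is chordal [F], and in particular for Ferrers graphs [CN]. Both bounds of Theorem 1.3 then equal $2wt$. ∎

**Proof of Corollary 1.5.** Let $uv$ be an edge of weight $w$. The monomial $(x_ux_v)^{wt}$ is a minimal generator of $I^t$, so $\operatorname{reg}I^t\ge2wt$. This settles the case of a chordal complement.

Now assume that all weights are at least $2$. Put $a_u=a_v=wt-1$, and $a_z=1$ for every other vertex $z$. Let $\Delta=\Delta_a(I^t)$. No variable has exponent $1$ in a generator of $I^t$. Hence, for $W\supseteq\{u,v\}$, the complex $\Delta[W]$ is the degree complex of $(I^t)_W$ at $a|_W$. For $W=\{u,v\}$ it consists of two points, so $H_1\ne0$.

Suppose that $H_i(\Delta[W])\ne0$, and let $yz$ be an edge of $G$ disjoint from $W$. Since $\{y,z\}\notin\Delta$, we have the Mayer–Vietoris sequence
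$$H_{i+1}(\Delta[W\cup\{y,z\}])\to H_i(\Delta[W])\to H_i(\Delta[W\cup\{y\}])\oplus H_i(\Delta[W\cup\{z\}]).$$
So by adding $y$, $z$ or both, we keep nonzero homology and increase $\sum_{x\in W}a_x+i$ by at least one.

Extend $uv$ to a maximal matching, with $\nu$ edges, and do this for each of its other edges. Lemma 2.1 gives $\operatorname{reg}S/I^t\ge2wt-2+\nu$. By Woodroofe [W], every maximal matching has at least $\rho(G)$ edges. Theorem 1.3 completes the proof. ∎

**Example 4.2.** For $q\ge2$, consider the filling
$$Y=\begin{array}{|c|c|c|}\hline q&q-1&q+1\\\hline q+1&q-1&q\\\hline\end{array}$$
with row variables $x_1,x_2$ and column variables $y_1,y_2,y_3$. Put $I=I(Y)$, $\ell=q(q-1)$ and $t=2q-1$.

Use the auxiliary grading in which $x_1,x_2$ have degree $q-1$, $y_2$ has degree $1$, and $y_1,y_3$ have degree $0$. The two generators of weight $q+1$ have degree greater than $\ell$, and the other four have degree $\ell$. The monomial $u=(x_1x_2y_1y_2y_3)^\ell$ has degree $t\ell$.

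A product of $t$ generators dividing $u$ therefore uses only those four generators, and has exponent $\ell$ in each of $x_1,x_2,y_2$. As $q$ and $q-1$ are coprime, the only such products are $(x_1x_2y_1y_2)^\ell$ and $(x_1x_2y_2y_3)^\ell$. Their least common multiple is $u$, so $I^t$ has a minimal first syzygy of ordinary degree $5\ell$. Hence
$$\operatorname{reg}I^t\ge5q^2-5q-1,\qquad\text{whereas}\qquad\operatorname{reg}\overline{I^t}=4q^2+2q-2.$$
The Taylor resolution gives $\operatorname{reg}I\le5(q+1)$. Thus $\operatorname{reg}I^t>\operatorname{reg}I+2w(t-1)$ for $q\ge11$.

**Remark 4.3.**

1. After adjoining two unused variables, the regularities in Lemma 3.2 are those of the associated ideal sheaves. So the conjecture of [KP] fails exponentially in its original form as well.
2. By Corollary 1.4, $\operatorname{reg}\overline{I(Y)^t}$ depends only on $t$ and the largest entry of $Y$. In contrast, $\operatorname{reg}I(Y)$ depends on how the entries are arranged [HV].
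3. We have not determined the best constant in Corollary 1.2. We also do not know whether Corollary 1.5 holds for every graph when weight $1$ occurs together with larger weights.
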